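\documentclass[preprint,12pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\rul}{\hookrightarrow}
\newcommand{\Reach}{\mathit{Reach}}
\newcommand{\Term}{\mathit{Term}}
\newcommand{\Win}{\mathit{Win}}
\newcommand{\PTIME}{\mathbf{P}}
\newcommand{\NPco}{\mathbf{NP}\cap\textbf{co-NP}}
\newcommand{\regB}[1]{[T]_{\Box}^{#1}}
\newcommand{\regD}[1]{[T]_{\Diamond}^{#1}}

\begin{document}

\title{A Short Proof for Qualitative Reachability\\ in Stochastic BPA Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stochastic BPA games are played on the configurations of a pushdown automaton
without control states. Br\'azdil, Bro\v{z}ek, Ku\v{c}era, and Obdr\v{z}\'alek
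proved that reaching a regular target set with positive probability is
decidable in $\PTIME$, that reaching it almost surely is decidable in $\NPco$,
and that the winning regions and suitable winning strategies of both players
are effectively regular. We give a short proof of these results. Each stack
symbol is summarized by a monotone function on a three-element chain, and the
regions and strategies are built from these functions. The only external
ingredient is the termination theorem of Etessami and Yannakakis, on which the
original proof also relies.
\end{abstract}

\maketitle

\section{Introduction}

In a stochastic game, a token travels along the edges of a graph. Depending on
the current vertex, the next edge is picked by player~$\Box$, by
player~$\Diamond$, or by chance. In a \emph{qualitative reachability} game,
player~$\Box$ wants to visit a target set $T$ with positive probability (the
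constraint `${>}0$') or with probability one (the constraint `${=}1$'), and
player~$\Diamond$ wants to prevent this. On finite graphs both problems have
simple solutions. The first is an attractor computation. The second is solved
by repeatedly discarding the vertices from which $T$ cannot be reached without
a risk of entering a vertex discarded earlier (see, e.g., \cite{AHK}).

Recursive programs lead to infinite graphs. In a \emph{stochastic BPA game}, or
equivalently a 1-exit recursive simple stochastic game, a vertex is a stack of
symbols and a move rewrites the topmost symbol. Etessami and Yannakakis
\cite{EY05,EY06,EY15} studied \emph{termination}, where the target is the empty
stack. They showed that both players have optimal strategies which inspect only
the topmost symbol, and that almost-sure termination is in $\NPco$. They also
reduced Condon's problem for finite games \cite{Condon} to almost-sure
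termination. General reachability behaves differently, because the right move
may depend on the rest of the stack and optimal strategies need not exist. The
qualitative problems were solved for one player in \cite{BBFK}, and for two
players by Br\'azdil, Bro\v{z}ek, Ku\v{c}era, and Obdr\v{z}\'alek \cite{BBKO}.
The later results on reachability in branching games \cite{ESY} concern a model
in which all symbols are rewritten in parallel, and they do not transfer to
stacks.

The proof in \cite{BBKO} is the only one known to us. It starts with a
determinacy theorem for finitely branching games. For the `${=}1$' constraint,
it puts the game into a normal form, doubles the alphabet, and repeatedly cuts
losing symbols out of the game while rewriting the remaining rules. Winning
strategies are then carried back to the original game through isomorphisms
between plays, which take long case analyses to verify.

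\textbf{Our contribution:} We reprove the main results of \cite{BBKO}
(Theorems~5.3, 6.10, and~6.11 of the arXiv version), with the same complexity
bounds and the same classes of strategies. They appear here as
Theorems~\ref{thm-zero} and~\ref{thm-one}. As in \cite{BBKO}, the termination
theorem is used as a black box; everything else is proved. Three things make
the proof short.
\begin{itemize}
\item One least fixed point over three \emph{levels} replaces the normal form,
  the second alphabet, the attractors, and the cutting procedure. It also
  solves the `${>}0$' case. The game stays fixed throughout, and only the
  queries about termination are posed in an auxiliary game.
\item For player~$\Diamond$, we fix the strategy first and ask where
  player~$\Box$ could still beat it. Two closure arguments and the termination
  theorem rule out the whole region, without any probability estimates.
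\item For player~$\Box$, we exhibit a regular set of configurations which is
  visited again and again, and from which the target is hit in bounded time
  with probability bounded away from zero. This replaces the analysis of the
  rules that a run uses infinitely often.
\end{itemize}
Determinacy of the games in question is an outcome of the proof. The general
determinacy theorem of \cite{BBKO} is neither used nor reproved.

Several ideas come from earlier work. From \cite{BBKO}, which builds on
\cite{BBFK}, we keep the shape of the winning regions, the plan of enlarging
the region of player~$\Diamond$ in rounds with the help of a termination
oracle, the preference of that player for earlier rounds, and the idea that
player~$\Box$ should alternate between uniform and terminating play. Our fixed
point extends the one used there for `${>}0$', and our lowest level does the
work of their twin symbols. Summaries are a standard tool for recursive
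programs \cite{SP} and for non-stochastic context-free games \cite{HMM}.

\section{Basic Definitions}

We write $S^*$ for the set of finite words over $S$, $S^+$ for the nonempty
ones, and $\eps$ for the empty word. A \emph{stochastic game} is a countable
directed graph in which every vertex has a successor. Each vertex belongs to
player~$\Box$, belongs to player~$\Diamond$, or is \emph{random}; a random
vertex carries a positive probability distribution on its outgoing edges.
A \emph{strategy} maps every finite path ending in a vertex of the respective
player to a distribution on the edges leaving that vertex. It is
\emph{memoryless} if only the last vertex matters, and \emph{deterministic} if
it always picks a single edge.

Strategies $\sigma$ of player~$\Box$ and $\pi$ of player~$\Diamond$, together
with an initial vertex $v$, induce a probability measure
$\mathcal{P}_v^{\sigma,\pi}$ on runs (infinite paths). Let $\Reach(T)$ be the
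set of runs visiting $T$. We consider runs only up to their first visit to~$T$.

\begin{definition}
A strategy $\sigma$ is \emph{$({>}0)$-winning}, or \emph{$({=}1)$-winning},
in $v$ if $\mathcal{P}_v^{\sigma,\pi}(\Reach(T))$ satisfies this constraint for
all $\pi$. A strategy $\pi$ is \emph{$({=}0)$-winning}, or
\emph{$({<}1)$-winning}, in $v$ if the probability satisfies this constraint
for all $\sigma$. The \emph{winning regions} $\regB{>0}$, $\regB{=1}$,
$\regD{=0}$, and $\regD{<1}$ consist of the vertices where such a strategy
exists.
\end{definition}

Opposite regions are disjoint. So, to identify them, it suffices to split the
vertices into two parts and give each player a winning strategy on one part.

\section{Stochastic BPA Games}

\begin{definition}
A \emph{stochastic BPA game} $\Delta$ consists of a finite alphabet
$\Gamma=\Gamma_\Box\uplus\Gamma_\Diamond\uplus\Gamma_\bigcirc$ and a set of
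\emph{rules} $X\rul\alpha$, where $X\in\Gamma$, $\alpha\in\Gamma^*$, and
$|\alpha|\le2$. Every symbol has at least one rule, and the rules of each
$X\in\Gamma_\bigcirc$ carry a positive rational probability distribution.
\end{definition}

The vertices of the induced game are the \emph{configurations}
$\gamma\in\Gamma^*$, with the top of the stack on the left. A rule
$X\rul\alpha$ leads from $X\gamma$ to $\alpha\gamma$, and $X\gamma$ has the
same owner as $X$. The configuration $\eps$ only has a loop.

All our automata are deterministic and read the stack bottom-up. A memoryless
strategy is \emph{regular} if the distribution on rules that it uses in
$X\gamma$ depends only on $X$ and on the state of some finite automaton after
reading $\gamma$. (In \cite{BBKO}, the automaton reads $X$ too and its last
state alone decides. This costs a factor $|\Gamma|$ in size.) Regular
strategies may randomize. A deterministic strategy which depends only on $X$ is
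\emph{SMD}.

The target $T$ is given by a finite automaton with transition function
$\delta$. By a standard construction \cite{EKS}, we may assume that
$T=\Gamma_T\Gamma^*$ for some $\Gamma_T\subseteq\Gamma$. Namely, put a random
symbol with a loop under the stack, and annotate every other symbol with the
state reached just below it. For instance, $X\rul YZ$ becomes
$(X,q)\rul(Y,\delta(q,Z))(Z,q)$. The annotated configurations form a copy of
the original game in which the top symbol decides membership in $T$. Automata
for annotated stacks translate back by a product with the automaton for $T$,
and all of this takes polynomial time. From now on we fix $\Delta$ and
$T=\Gamma_T\Gamma^*$. We also fix $p>0$ which is at most every rule probability
and at most the reciprocal of the number of rules.

For a stochastic BPA game $\Theta$, let $\Term(\Theta)$ be the set of symbols
from which player~$\Box$ has a strategy that reaches $\eps$ almost surely
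against every opponent.

\begin{theorem}[Etessami and Yannakakis \cite{EY05,EY06,EY15}]
\label{thm-EY}
There are SMD strategies $\sigma_\Theta$ and $\pi_\Theta$ with the following
properties. From every word in $\Term(\Theta)^*$, the strategy $\sigma_\Theta$
reaches $\eps$ almost surely against every opponent. From a symbol outside
$\Term(\Theta)$, no strategy reaches $\eps$ almost surely against $\pi_\Theta$.
Moreover, deciding whether $X\in\Term(\Theta)$, given $\Theta$ and $X$, is in
$\NPco$.
\end{theorem}

Both strategies can be computed in polynomial time with an oracle for $\Term$.
Go through the symbols of the player in question, and for each of them keep a
single rule so that $\Term$ does not change. Such a rule exists by the theorem
applied to the current game.

\section{Summaries of Stack Symbols}

An \emph{estimate} is a pair $(A,N)$ with
$A\subseteq N\subseteq\Gamma\setminus\Gamma_T$. It represents the set
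$U=N^*\cup N^*A\Gamma^*$. Equivalently,
\begin{equation}\label{eq-U}
  \eps\in U, \qquad
  X\gamma\in U \iff X\in A \ \text{ or }\ (X\in N \text{ and } \gamma\in U).
\end{equation}
Think of $U$ as the configurations already known to be lost for player~$\Box$
under the `${=}1$' constraint. We classify configurations by \emph{levels}
$0<1<2$. Informally, level~$0$ means membership in $U$, level~$2$ means that
player~$\Box$ has a chance to reach $T$ without risking a visit to $U$, and
level~$1$ means neither. The summary of $X$ computes the level of $X\gamma$
from the level of~$\gamma$.

For a level $c$, call $(X,c)$ \emph{blocked} if $X\in A$, or if $X\in N$ and
$c=0$. Given $f:\Gamma^*\to\{0,1,2\}$, we say that $X$ \emph{advances
under}~$f$ if
\begin{itemize}
\item $X\in\Gamma_\Box$ and $f(\alpha)=2$ for some rule $X\rul\alpha$; or
\item $X\in\Gamma_\Diamond$ and $f(\alpha)=2$ for all rules $X\rul\alpha$; or
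\item $X\in\Gamma_\bigcirc$, $f(\alpha)=2$ for some rule $X\rul\alpha$, and
  $f(\alpha)=0$ for none.
\end{itemize}

\begin{definition}
For $k\ge0$ and $X\in\Gamma$, define $s^k_X:\{0,1,2\}\to\{0,1,2\}$ as follows.
If $(X,c)$ is blocked, then $s^k_X(c)=0$. Otherwise,
\[
  s^k_X(c)=\begin{cases}
    2 & \text{if } X\in\Gamma_T,\\
    2 & \text{if } k\ge1 \text{ and } X \text{ advances under }
        \alpha\mapsto s^{k-1}_\alpha(c),\\
    1 & \text{in all other cases.}
  \end{cases}
\]
Here $s^k_\eps$ is the identity and $s^k_{Y\alpha}=s^k_Y\circ s^k_\alpha$.
The \emph{summary} of $(A,N)$ is $s=s^{3|\Gamma|}$.
\end{definition}

\begin{lemma}\label{lem-sum}
The summary is computable in polynomial time, and the following hold.
\begin{enumerate}
\item[(a)] The value $s^k_X(c)$ is nondecreasing in $c$ and $k$, and
  nonincreasing in $A$ and~$N$. Further, $s^k=s$ for all $k\ge3|\Gamma|$.
\item[(b)] Suppose that $c=0$ iff $\gamma\in U$. Then $s^k_X(c)=0$ iff
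  $X\gamma\in U$. In particular, $s_\gamma(0)=0$ iff $\gamma\in U$.
\item[(c)] Let $s_X(c)=1$. If $X\in\Gamma_\Diamond$, then $s_\alpha(c)\le1$ for
  some rule $X\rul\alpha$. If $X\in\Gamma_\Box$, this holds for all rules
  of~$X$. If $X\in\Gamma_\bigcirc$, it holds for all rules of $X$ unless
  $s_\alpha(c)=0$ for one of them.
\end{enumerate}
\end{lemma}
\begin{proof}
An unblocked pair stays unblocked when $c$ grows or the estimate shrinks, and
an advancing symbol keeps advancing when $f$ grows. Monotonicity follows by
induction on $k$. Each of the $3|\Gamma|$ values $s^k_X(c)$ can change only
once, from $1$ to $2$, and the iteration is constant after the first step that
changes nothing. This gives~(a) and the time bound. Item~(b)
restates~\eqref{eq-U}. Since $s$ is a fixed point, $s_X(c)=1$ implies that $X$
does not advance under $\alpha\mapsto s_\alpha(c)$, which is~(c).
\end{proof}

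Item~(c) serves player~$\Diamond$. For player~$\Box$ we record how the value
$2$ was obtained. A \emph{certificate} for a word $X_m\cdots X_0$ at level
$c\in\{0,1\}$ gives each letter $X_j$ an index $k_j\ge0$ so that
\[
  \bigl(s^{k_m}_{X_m}\circ\cdots\circ s^{k_0}_{X_0}\bigr)(c)=2 .
\]
Its \emph{weight} is $\sum_j3^{k_j}$. The empty word has no certificate. A rule
$X_m\rul\alpha$ is \emph{progressive} if $k_m\ge1$ and we get a certificate for
$\alpha X_{m-1}\cdots X_0$ at level $c$ by giving the letters of $\alpha$ the
index $k_m-1$ and keeping the other indices.

\begin{lemma}\label{lem-progress}
If $X_m\notin\Gamma_T$, then some rule of $X_m$ is progressive, and all of them
are if $X_m\in\Gamma_\Diamond$. Every progressive rule decreases the weight.
\end{lemma}
\begin{proof}
Let $d$ be the level to which $s^{k_m}_{X_m}$ is applied. The result is $2$, so
$k_m\ge1$ and $X_m$ advances under $\alpha\mapsto s^{k_m-1}_\alpha(d)$. The
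rules with value $2$ are progressive. Finally,
$|\alpha|\cdot3^{k_m-1}<3^{k_m}$.
\end{proof}

\section{Computing the Regions $\regB{>0}$ and $\regD{=0}$}

In this section, $s$ is the summary of $(\emptyset,\emptyset)$. No pair is
blocked, so every $s_X$ maps into $\{1,2\}$.

\begin{theorem}\label{thm-zero}
We have $\regB{>0}=\{\gamma\mid s_\gamma(1)=2\}$ and
$\regD{=0}=\{\gamma\mid s_\gamma(1)=1\}$. Both regions are regular, and
membership in them is in $\PTIME$. Player~$\Box$ has a regular strategy and
player~$\Diamond$ has an SMD strategy, each winning in the player's entire
region. The automata and the strategies are computable in polynomial time.
\end{theorem}
\begin{proof}
Let player~$\Box$ choose rules uniformly at random. If $s_\gamma(1)=2$, then
$\gamma$ has a certificate at level~$1$, of some weight~$w$. By
Lemma~\ref{lem-progress}, until $T$ is visited, each next move is progressive
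with probability at least $p$, and at most $w$ progressive moves can occur in a
row. So $T$ is reached with probability at least $p^w$.

For $X\in\Gamma_\Diamond$ with $s_X(1)=1$, let $c$ be the largest level with
$s_X(c)=1$, and let player~$\Diamond$ use a rule $X\rul\alpha$ with
$s_\alpha(c)\le1$. By Lemma~\ref{lem-sum}(a,c), the play then never leaves the
set $\{\gamma\mid s_\gamma(1)=1\}$, which is disjoint from $T$. An automaton
with two states computes $s_\gamma(1)$.
\end{proof}

\section{Computing the Regions $\regB{=1}$ and $\regD{<1}$}
\label{sec-one}

We improve an estimate $(A,N)$ with summary $s$ by looking at the sets
\[
  W=\{X\mid s_X(2)\le1\},\quad
  C=\{X\mid s_X(1)\le1\},\quad
  N'=\{X\mid s_X(0)\le1\}.
\]
They satisfy
$A\subseteq W\subseteq C\subseteq N'\subseteq\Gamma\setminus\Gamma_T$ and
$N\subseteq N'$. Intuitively, a symbol of $W$ loses whatever lies below it, and
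a symbol of $N'$ loses on top of a losing stack. A symbol of $E=C\setminus W$
gives player~$\Box$ no safe chance of reaching $T$ before it is removed, so she
has to remove it almost surely. This is a question about termination.

Call a word $\alpha$ \emph{stuck} if $s_\alpha(2)\le1$, and \emph{live} if
$s_\alpha(1)=2$. A rule is stuck or live if its right-hand side is. An
\emph{$E$-rule} is a rule whose right-hand side is in $E^*$.

\begin{lemma}\label{lem-E}
Every word is either stuck, live, or in $E^*$, and these cases are exclusive.
Every $X\in E$ has an $E$-rule. A symbol of $E\cap\Gamma_\Diamond$ has no stuck
rule, and a symbol of $E\setminus\Gamma_\Diamond$ has no live rule.
\end{lemma}
\begin{proof}
The pairs $(Y,1)$ and $(Y,2)$ are either both blocked or both unblocked. Hence
$s_Y$ fixes $1$ and $2$ if $Y\in E$, and $s_Y(1)=s_Y(2)$ otherwise. The same
alternative then holds for words inside and outside $E^*$. This proves the
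first claim and shows that $s_\alpha(1)=0$ iff $s_\alpha(2)=0$.

A symbol $X\in E$ advances under $\alpha\mapsto s_\alpha(2)$ but not under
$\alpha\mapsto s_\alpha(1)$. For $X\in\Gamma_\Diamond$, this says that no rule
is stuck and some rule is not live. For $X\in\Gamma_\Box$, it says that some
rule is not stuck and no rule is live. For $X\in\Gamma_\bigcirc$ the conclusion
is the same as for $\Gamma_\Box$, because no rule has $s_\alpha(2)=0$, and so
none has $s_\alpha(1)=0$.
\end{proof}

Let $\Theta$ be the game over $E\cup\{\bot\}$, where $\bot$ is a new random
symbol with the single rule $\bot\rul\bot$. The symbols of $E$ keep their
owners and their $E$-rules. Their stuck rules are redirected to $\bot$ (adding
up probabilities), and their live rules are deleted. By Lemma~\ref{lem-E},
$\Theta$ is a stochastic BPA game in which player~$\Diamond$ has only
$E$-rules. Put $L=E\setminus\Term(\Theta)$.

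\medskip
\noindent\textbf{The algorithm.}
Start with $(A_0,N_0)=(\emptyset,\emptyset)$. In round $i=1,2,\ldots$, compute
the summary of $(A_{i-1},N_{i-1})$ and the associated objects
$W_i,C_i,N'_i,E_i,\Theta_i,L_i$, and put
\[
  (A_i,N_i)=(W_i\cup L_i,\ N'_i).
\]
Stop after the first round $K$ that leaves the estimate unchanged.
\medskip

The estimates grow, so $K\le2|\Gamma|+1$. Let $U_i$ be the set represented by
$(A_i,N_i)$. Then $\{\eps\}=U_0\subseteq U_1\subseteq\cdots\subseteq U_K$, and
Lemma~\ref{lem-sum}(a) gives $C_1\subseteq\cdots\subseteq C_K$.

\begin{example}
Let $\Gamma_\Box=\{X\}$, $\Gamma_\bigcirc=\{Y,Z,R\}$, and $\Gamma_T=\{R\}$,
with the rules
\[
  X\rul XY,\quad X\rul Y,\quad
  Y\overset{1/2}{\rul}R,\quad Y\overset{1/2}{\rul}\eps,\quad
  Z\overset{2/3}{\rul}ZZ,\quad Z\overset{1/3}{\rul}\eps,\quad R\rul R.
\]
Round~1 finds $N_1=\{Y,Z\}$ and $E_1=\{Z\}$. As $Z$ terminates only with
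probability~$1/2$, we get $A_1=\{Z\}$. The rule $X\rul XY$ gives $s_X(0)=2$ in
this round. In round~2 the pair $(Y,0)$ is blocked, and $X$ joins $N_2$.
Round~3 changes nothing, so $U_K=\{X,Y\}^*\cup\{X,Y\}^*Z\Gamma^*$. Thus $X$ is
lost, although player~$\Box$ can get arbitrarily close to probability one by
pushing many copies of~$Y$.
\end{example}

The next two propositions are proved in Section~\ref{sec-proofs}. In both, the
strategy is computable in polynomial time with an oracle for $\Term$.

\begin{proposition}\label{prop-diamond}
Player~$\Diamond$ has a deterministic regular strategy which is
$({<}1)$-winning in every configuration of $U_K$.
\end{proposition}

\begin{proposition}\label{prop-box}
Player~$\Box$ has a regular strategy which is $({=}1)$-winning in every
configuration outside $U_K$.
\end{proposition}

\begin{theorem}\label{thm-one}
We have $\regD{<1}=U_K$ and $\regB{=1}=\Gamma^*\setminus U_K$. Both regions are
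regular, and membership in them is in $\NPco$. Each player has a regular
strategy which is winning in the player's entire region. The automata and the
strategies are computable in deterministic polynomial time with an $\NPco$
oracle.
\end{theorem}
\begin{proof}
The propositions identify the regions and supply the strategies.
By~\eqref{eq-U}, an automaton with two states recognizes $U_K$. The algorithm
takes polynomial time with an oracle for $\Term$, which is in $\NPco$. A
nondeterministic machine can guess each oracle answer together with its proof,
so both membership and non-membership are in $\mathbf{NP}$.
\end{proof}

\section{Proofs of Section~\ref{sec-one}}
\label{sec-proofs}

\subsection{A Proof of Proposition~\ref{prop-diamond}}

For every round $i$, we define an SMD strategy $\pi_i$. In a symbol
$X\in\Gamma_\Diamond$, it chooses a rule as follows.
\begin{enumerate}
\item[(i)] If $X\in W_i\setminus A_{i-1}$, take a rule that is stuck in
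  round~$i$.
\item[(ii)] If $X\in E_i$, take the $E_i$-rule chosen by $\pi_{\Theta_i}$.
\item[(iii)] If $X\in N_i\setminus C_i$, let $j$ be the first round with
  $X\in N_j$, and let $t$ be the summary computed in that round. Take a rule
  $X\rul\alpha$ with $t_\alpha(0)\le1$.
\end{enumerate}
The rules in (i) and (iii) exist by Lemma~\ref{lem-sum}(c), because $(X,2)$ is
unblocked in round $i$ and $(X,0)$ is unblocked in round $j$, respectively.
All other choices are arbitrary.

In a configuration $\gamma\in U_K$, the strategy $\pi$ follows $\pi_i$ for the
least $i$ with $\gamma\in U_i$. Elsewhere it uses arbitrary fixed rules. The
sets $U_i$ are nested, so by~\eqref{eq-U} an automaton with $K+2$ states can
maintain this least~$i$. Hence $\pi$ is regular and computable as required.

Let $\Win$ be the set of configurations from which some strategy of
player~$\Box$ reaches $T$ almost surely against $\pi$. Since $\pi$ is
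memoryless, every configuration that such a strategy visits with positive
probability is again in $\Win$. In particular, all successors of a random
configuration in $\Win\setminus T$ are in $\Win$. Call $M\subseteq\Gamma^*$ a
\emph{trap} if $M\cap T=\emptyset$ and every move consistent with $\pi$ from a
configuration of $M\cap\Win$ leads to $M$. \emph{A trap is disjoint from
$\Win$}, since a winning play starting in it would stay in it forever.

We prove $U_i\cap\Win=\emptyset$ by induction on $i$. This is clear for $i=0$.
Let $i\ge1$, let $s$ be the summary computed in round $i$, and put
\[
  G=U_i\setminus\Win .
\]
The terms stuck and live refer to round $i$. We know that $U_{i-1}\subseteq G$,
so $\pi$ follows $\pi_i$ on $U_i\cap\Win$. Also, $U_i\cap T=\emptyset$. We show
that $G$ contains $A_i\Gamma^*$ (Steps~1 and~2) and is closed under pushing
symbols of $N_i$ (Step~3). As $\eps\in G$, this gives $G=U_i$.

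\medskip
\noindent\emph{Step 1: if $\alpha$ is stuck, then $\alpha\Gamma^*\subseteq G$.
In particular, $W_i\Gamma^*\subseteq G$.}

The set $S=\{\gamma\mid s_\gamma(0)\le1\}$ contains $\alpha\Gamma^*$ for all
stuck $\alpha$. If $X\gamma\in S$, then either $X\in W_i$, or $X\in N_i$ and
$\gamma\in S$. So $S\subseteq U_i$ by induction on length, and it remains to
check that $S$ is a trap.

Let $X\gamma\in S\cap\Win$ and $c=s_\gamma(0)$. The configurations of level~$0$
form $U_{i-1}$ and are not in $\Win$. Hence $s_X(c)=1$, and if $X$ is random,
none of its rules has $s_\alpha(c)=0$. By Lemma~\ref{lem-sum}(c), all moves
stay in $S$ if $X\notin\Gamma_\Diamond$. Otherwise, let $X\rul\alpha$ be the
rule of $\pi_i$. As $(X,c)$ is unblocked, one of (i)--(iii) applies.
In case~(i), $s_\alpha(c)\le s_\alpha(2)\le1$.
In case~(ii), $c\le1$ and $s_\alpha(c)\le s_\alpha(1)=1$.
In case~(iii), $c=0$ and therefore $X\notin N_{i-1}$; so $j=i$ and
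$s_\alpha(0)\le1$. In each case $\alpha\gamma\in S$.

\medskip
\noindent\emph{Step 2: $L_i\Gamma^*\subseteq G$.}

Suppose that a strategy reaches $T$ almost surely against $\pi$ from $X\gamma$,
where $X\in L_i$. Follow this play as long as the word above $\gamma$ is in
$E_i^*L_iE_i^*$. These configurations lie in $U_i\cap\Win$, so
player~$\Diamond$ follows $\pi_{\Theta_i}$. No live rule is used by
Lemma~\ref{lem-E}, and no stuck rule is used by Step~1. Thus we are watching a
play of $\Theta_i$ from $X$ against $\pi_{\Theta_i}$. This phase avoids $T$, so
it ends almost surely, and it can end only with a word of $\Term(\Theta_i)^*$
above $\gamma$. By switching to $\sigma_{\Theta_i}$ at that moment,
player~$\Box$ terminates almost surely in $\Theta_i$ from $X$ against
$\pi_{\Theta_i}$. This contradicts Theorem~\ref{thm-EY}.

\medskip
\noindent\emph{Step 3: $N_jG\subseteq G$ for all $j\le i$.}

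We use induction on $j$, starting from $N_0=\emptyset$. Let $j\ge1$ and let $t$
be the summary computed in round $j$. It suffices to show that
\[
  M=C_i^*\,(G\cup N_jG)\subseteq U_i
\]
is a trap. Define $\lambda(\gamma)$ to be $0$ on $G$, $1$ on $M\setminus G$,
and $2$ elsewhere. We claim that
\begin{equation}\label{eq-lambda}
  \lambda(\alpha\gamma)\le t_\alpha(\lambda(\gamma))
  \qquad\text{for all }\alpha,\gamma\in\Gamma^*.
\end{equation}
By monotonicity, it is enough to consider a single symbol $\alpha=Y$. If the
right-hand side is $0$, then either $Y\in A_{j-1}$, or $Y\in N_{j-1}$ and
$\gamma\in G$. So $Y\gamma\in G$, by Steps~1 and~2 or by the induction on $j$.
If the right-hand side is~$1$, then $Y\gamma\in M$, because
\begin{itemize}
\item for $\lambda(\gamma)=0$ we have $Y\in N_j$ and $\gamma\in G$;
\item for $\lambda(\gamma)=1$ we have $Y\in C_j\subseteq C_i$ and
  $\gamma\in M$;
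\item for $\lambda(\gamma)=2$ we have $Y\in W_j\subseteq A_i$, so that
  $Y\gamma\in G$.
\end{itemize}
This proves~\eqref{eq-lambda}. Now let $X\gamma\in M\cap\Win$, so that
$X\gamma\notin G$.

If $X\in C_i$, then $\gamma\in M$, and $X\in E_i$ by Step~1. By
Lemma~\ref{lem-E} and~(ii), the next move uses either an $E_i$-rule, which
leads to $M$, or a stuck rule, which leads to $G\subseteq M$.

If $X\notin C_i$, then $X\in N_j$ and $\gamma\in G$. By the induction on $j$,
we have $X\notin N_{j-1}$. So $j$ is the round named in~(iii), and $t_X(0)=1$.
If $X$ is random, no successor of $X\gamma$ is in $G$, so by~\eqref{eq-lambda}
no rule of $X$ has $t_\alpha(0)=0$. By Lemma~\ref{lem-sum}(c) and~(iii), the
next move uses a rule with $t_\alpha(0)\le1$, whoever owns $X$.
By~\eqref{eq-lambda}, it leads to~$M$.
\qed

\subsection{A Proof of Proposition~\ref{prop-box}}

We work with the objects of the last round and omit the index $K$. Since the
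estimate does not change, $W=A$, $N'=N$, and $\Term(\Theta)=E$. Call a
configuration \emph{safe} if it is not in $U$, and put $\chi(\gamma)=1$ for
safe $\gamma$ and $\chi(\gamma)=0$ otherwise.

The equalities $N'=N$ and $W=A$ say that $s_X(0)$ and $s_X(2)$ are never $1$.
So $s_\gamma(0)=2$ for all safe $\gamma$, and $s_\gamma(0)=0$ for all others.
If $X\gamma$ is safe and not in $T$, then $X$ advances under
$\alpha\mapsto s_{\alpha\gamma}(0)$. Hence $X\gamma$ has a safe successor, and
all its successors are safe unless $X\in\Gamma_\Box$.

Let $n=3|\Gamma|+1$. A configuration is \emph{close} if it can be written as
$X_m\cdots X_0\gamma$, where $X_m\cdots X_0$ has a certificate at level
$\chi(\gamma)$ with
\begin{equation}\label{eq-budget}
  k_j\le n-j \qquad\text{for } 0\le j\le m .
\end{equation}
Close configurations are safe by Lemma~\ref{lem-sum}(b). Conversely,
\begin{equation}\label{eq-far}
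  \text{if $X\gamma$ is safe and not close, then $\gamma$ is safe and
  $X\in E$.}
\end{equation}
Indeed, $s_X(\chi(\gamma))\neq2$, as otherwise $X$ alone would have a suitable
certificate. If $\gamma$ were unsafe, we would get $X\in N'=N$ and
$X\gamma\in U$. So $\gamma$ is safe and $X\in C$. Finally, $X\notin A=W$.

The strategy $\sigma$ is defined as follows. In a close configuration outside
$T$, it chooses uniformly among the safe successors. In a safe configuration
that is not close, it follows $\sigma_\Theta$. Elsewhere it uses arbitrary
fixed rules. As $\Term(\Theta)=E$, neither $\sigma_\Theta$ nor a random symbol
of $E$ ever moves to $\bot$, so both use only $E$-rules. Since
$E\cap A=\emptyset$, pushing symbols of $E$ onto a safe stack keeps it safe.
Hence, by~\eqref{eq-far}, a play under $\sigma$ that starts in a safe
configuration stays safe. The next two steps hold after any history and against
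any strategy of player~$\Diamond$.

\medskip
\noindent\emph{Step 1: from a close configuration, $T$ is reached within
$\ell=3^{n+1}$ moves with probability at least $p^\ell$.}

A certificate satisfying~\eqref{eq-budget} has weight less than $\ell$. A
progressive rule puts letters of index $k_m-1\le n-(m+1)$ in positions at most
$m+1$, so it preserves~\eqref{eq-budget}. It therefore leads to a close, and
hence safe, configuration. By Lemma~\ref{lem-progress}, each next move is
progressive with probability at least $p$, and at most $\ell$ such moves in a
row lead to~$T$.

\medskip
\noindent\emph{Step 2: from a safe configuration, a close one is reached almost
surely.}

Write the configuration as $\beta\gamma$, where $\beta$ is its longest prefix
in $E^*$. As $E\subseteq N$, the suffix $\gamma$ is safe, and
by~\eqref{eq-far} it is close. Until a close configuration is visited,
player~$\Box$ follows $\sigma_\Theta$ and chance uses $E$-rules. By
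Lemma~\ref{lem-E}, player~$\Diamond$ uses either an $E$-rule or a live rule
$X\rul\alpha$. A live rule leads to a close configuration: the stack below $X$
is safe by~\eqref{eq-far}, and since $s^{n-1}=s$, the index $n-1$ on all
letters of $\alpha$ is a certificate at level~$1$
satisfying~\eqref{eq-budget}.

So a run that never visits a close configuration is, after deleting $\gamma$, a
nonterminating run of $\Theta$ from $\beta$ under $\sigma_\Theta$. Turn the
strategy of player~$\Diamond$ into a strategy in $\Theta$ by replacing its live
choices with arbitrary $E$-rules. This does not decrease the probability of
such runs, so that probability is zero by Theorem~\ref{thm-EY}.

\medskip
Now divide a play from a safe configuration into attempts. Each attempt waits
for a close configuration and then lasts $\ell$ more moves. By the two steps,
the first $r$ attempts all miss $T$ with probability at most $(1-p^\ell)^r$.
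Hence $\sigma$ is $({=}1)$-winning.

It remains to see that $\sigma$ is regular. Let $h(\gamma)\le n$ be the least
$m$ for which $\gamma$ has a representation as in the definition of closeness,
and let $h(\gamma)=\infty$ if there is none. Then $h(\eps)=\infty$ and, using
the first case that applies,
\[
  h(X\gamma)=\begin{cases}
    0 & \text{if } s_X(\chi(\gamma))=2,\\
    h(\gamma)+1 & \text{if } h(\gamma)<n \text{ and }
                  s_X^{\,n-h(\gamma)-1}(2)=2,\\
    \infty & \text{otherwise.}
  \end{cases}
\]
Each of the first two cases directly gives a representation of the stated
length. Conversely, take a representation of $X\gamma$, and let $c$ be the
level to which its certificate applies $s_X^{k_m}$. If $c\le1$, then
$c=\chi(\gamma)$ by Lemma~\ref{lem-sum}(b), and the first case applies. If
$c=2$, then removing $X$ leaves a representation of $\gamma$. So
$h(\gamma)+1\le m\le n$ and $k_m\le n-h(\gamma)-1$, and the condition of the
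second case holds by monotonicity.

Thus an automaton with $O(|\Gamma|)$ states maintains the pair
$(\chi(\gamma),h(\gamma))$. Together with $X$, this pair determines whether
$X\gamma$ is safe or close and which of its successors are safe, and so it
determines $\sigma(X\gamma)$. The automaton is built in polynomial time from
the functions $s^k$, and $\sigma_\Theta$ is obtained with the oracle.
\qed

\section{Conclusions}

Almost-sure reachability in stochastic BPA games can be solved by the same kind
of loop as in finite games, once vertices are replaced by three-level summaries
and each round is supplemented by a termination test. The values of the
probabilities enter only through this test. Any better algorithm for
almost-sure termination therefore carries over to reachability, including the
construction of strategies. For example, if one player owns no symbols, the
same holds in every $\Theta_i$, and the polynomial termination algorithms of
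\cite{EY06} give the polynomial bound known from \cite{BBFK}. The method does
not decide whether the value of a configuration is one, a question left open
in \cite{BBKO}.

\end{document}
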